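\documentclass[reqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\defn}{\textbf}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\tensor}{\otimes}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\mathrm{Ker}}
\renewcommand{\ker}{\mathrm{ker}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\Huq}{\mathrm{Huq}}
\newcommand{\Smith}{\mathrm{S}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[The ternary commutator obstruction via idempotents]{The ternary commutator obstruction\\ via three idempotents}
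\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hartl and Van der Linden proved that two equivalence relations on an object $X$ of a finitely cocomplete homological category commute in the sense of Smith if and only if their normalisations $K$ and $L$ satisfy $[K,L]=0=[K,L,X]$. From this they obtained a characterisation of the \emph{Smith is Huq} condition. We give a short proof of both results from the basic properties of homological categories. The criterion follows on splitting a single kernel along the three idempotents of $K+L+X$ which delete a summand. No internal actions, semi-direct products, weighted commutators or diagram lemmas are needed. The same method yields the decomposition of the Smith commutator and the description of internal crossed modules.
\end{abstract}

\maketitle

\section*{Introduction}
Two normal subgroups commute elementwise exactly when the corresponding congruences centralise each other. Both properties have categorical versions, the first due to Huq~\cite{Huq} and the second to Smith~\cite{Smith} and Pedicchio~\cite{Pedicchio}. In a homological category the second implies the first~\cite{BG}. The converse is known as the \emph{Smith is Huq} condition. It may fail, and in a semi-abelian category it decides whether the Peiffer condition is enough to describe internal crossed modules~\cite{Janelidze, MFVdL}.

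\subsection*{The ternary commutator obstruction}
Hartl and Van der Linden~\cite{HVdL} measured this failure by a ternary commutator. In a finitely cocomplete homological category, equivalence relations $R$ and $S$ on $X$ with normalisations $K$ and $L$ Smith-commute if and only if
\[
[K,L]=0=[K,L,X].
\]
Furthermore, \emph{Smith is Huq} holds if and only if $[K,L,X]\leq [K,L]^{\Huq}$ for all ideals $K$ and $L$ of every object $X$. These are Theorems~4.4 and~4.6 of~\cite{HVdL}, and both rest on an admissibility criterion, Lemma~4.5 there. Our purpose is to give a simpler proof of these three results, in their full generality.

\subsection*{Earlier proofs}
The argument in~\cite{HVdL} presents the domain of a connector as an iterated semi-direct product. It then uses the universal property of semi-direct products, a decomposition of the co-smash product $X\tensor (Y+Z)$, a right exactness property of $X\tensor(-)$, and the preservation of regular epimorphisms by co-smash products. Much of this background comes from work of Hartl and Loiseau~\cite{Actions}.

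A second proof, the shortest known to us and the closest to ours, results from combining two later articles. Gran, Janelidze and Ursini~\cite{GJU} show that a connector amounts to a \emph{weighted multiplication} on the auxiliary pullback $(X+K)\times_{X}(X+L)$, by descending such a multiplication along a regular epimorphism to $R\times_{X}S$. The obstruction to a weighted multiplication is their \emph{weighted commutator}. Martins-Ferreira and Van der Linden~\cite{Weighted} extend this comparison to admissibility. They also decompose the weighted commutator into a binary and a ternary part, by means of a $3\times3\times3$ diagram and the decomposition of $X\tensor(Y+Z)$.

\subsection*{Deleting summands}
We replace both the descent and the decomposition by one observation: if an idempotent $\eps$ maps a subobject $M$ into itself, then
\[
M=(M\meet \Ker(\eps))\join \eps(M).
\]
This is protomodularity, applied to the split epimorphism $M\to \eps(M)$. The sum $K+L+X$ carries three commuting idempotents $\eps_{K}$, $\eps_{L}$ and $\eps_{X}$, each of which deletes one summand. It also maps canonically onto $R\times_{X}S$ and onto $X$, say by $p$ and~$t$, and a connector is a factorisation of $t$ through $p$. So we only have to compute the image $t(\Ker(p))$. Splitting along $\eps_{K}$ and $\eps_{L}$ gives the first equality in
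\[
t(\Ker(p))=t(\Ker(\eps_{K})\meet\Ker(\eps_{L}))=[K,L]\join[K,L,X],
\]
and splitting along $\eps_{X}$ gives the second.

The device itself is old. For groups it says that $w=(w\,\eps(w)^{-1})\cdot\eps(w)$, which is how words are sorted according to the letters they involve in the theory of varieties of groups~\cite[Chapter~3]{Neumann}. In additive form it underlies the cross-effects of Eilenberg and Mac\,Lane~\cite{EM}. The idea of mapping out of $K+L+X$ is taken from~\cite{GJU}, and the splitting in Lemma~\ref{Lemma-Two-Deletions} is the one found in the proof of~\cite[Theorem~2]{Weighted}. What we add is that the idempotents can be applied directly to $\Ker(p)$, after which none of the constructions above is required.

\subsection*{Structure of the text}
Section~\ref{Section-Context} contains the lemma on idempotents, and Section~\ref{Section-Commutators} introduces commutators in terms of them. In Section~\ref{Section-SH} we prove the criterion for Smith commutation (Theorem~\ref{Theorem-Criterion}). Its whole proof consists of Lemmas~\ref{Lemma-Idempotents}, \ref{Lemma-Two-Deletions} and~\ref{Lemma-Admissibility}. We then deduce the characterisation of \emph{Smith is Huq} (Theorem~\ref{Theorem-SH}) and the formula for the Smith commutator (Theorem~\ref{Theorem-Smith-Commutator}). Section~\ref{Section-XMod} applies the same lemmas to internal crossed modules.

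\section{The categorical context}\label{Section-Context}
Throughout, $\A$ is a finitely cocomplete homological category. We recall the little we need about such categories and prove the lemma on which the rest depends.

\subsection{Images and joins}
We write $(x_{1},\dots,x_{n})$ for a morphism out of a sum and $\langle x_{1},\dots,x_{n}\rangle$ for a morphism into a product or a pullback. The direct image of a subobject $M\leq T$ along $t\colon T\to D$ is denoted $t(M)$. The join $M\join M'$ is the image of $M+M'\to T$. Direct images preserve joins, and two morphisms which agree on $M$ and on $M'$ agree on $M\join M'$. By regularity, $p(p^{-1}(M))=M$ for every regular epimorphism $p$ and every subobject $M$ of its codomain.

\subsection{Homological categories}
A category is \defn{homological} when it is pointed, regular and protomodular. We use protomodularity through two standard facts~\cite{Bourn1991}, \cite[Section~3.1]{BB}.
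\begin{itemize}
\item[(H1)] If $f\colon A\to B$ has a section $r$, then $A=\Ker(f)\join\Im(r)$.
\item[(H2)] A regular epimorphism $p$ is the cokernel of its kernel. Thus a morphism $t$ with the same domain factors through $p$ if and only if $t(\Ker(p))=0$.
\end{itemize}

We call $M\leq T$ \defn{stable} under an endomorphism $\eps$ of $T$ if $\eps(M)\leq M$. Meets of stable subobjects are stable, and so is the kernel of any endomorphism which commutes with $\eps$.

\begin{lemma}\label{Lemma-Idempotents}
Let $\eps_{1}$, \dots, $\eps_{n}$ be pairwise commuting idempotents on $T$, and let $M\leq T$ be stable under each of them.
\begin{enumerate}
\item For every $i$ we have $M=(M\meet\Ker(\eps_{i}))\join\eps_{i}(M)$.
\item If $t\colon T\to D$ satisfies $t\eps_{i}(M)=0$ for all $i$, then
\[
t(M)=t(M\meet\Ker(\eps_{1})\meet\dots\meet\Ker(\eps_{n})).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
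The morphism $M\to\eps_{i}(M)$ induced by $\eps_{i}$ has kernel $M\meet\Ker(\eps_{i})$. Since $\eps_{i}$ is idempotent, it is split by the inclusion $\eps_{i}(M)\leq M$. So (i) is an instance of~(H1). Applying $t$ gives $t(M)=t(M\meet\Ker(\eps_{1}))$. As $M\meet\Ker(\eps_{1})$ satisfies the same hypotheses as $M$, (ii) follows by induction.
\end{proof}

\section{Co-smash products and commutators}\label{Section-Commutators}
We express the co-smash products of~\cite{Smash} and the Higgins commutators of~\cite{Actions, MM} in terms of idempotents. On a sum $X_{1}+\dots+X_{n}$, the \defn{deletion} of $X_{i}$ is the endomorphism $\eps_{i}=\eps_{X_{i}}$ which is zero on $X_{i}$ and the coproduct inclusion on every other summand. The deletions are pairwise commuting idempotents.

\begin{definition}\label{Definition-Commutator}
For $n\geq2$, the \defn{co-smash product} of $X_{1}$, \dots, $X_{n}$ is
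\[
X_{1}\tensor\dots\tensor X_{n}=\Ker(\eps_{1})\meet\dots\meet\Ker(\eps_{n})\leq X_{1}+\dots+X_{n}.
\]
The \defn{commutator} $[x_{1},\dots,x_{n}]\leq D$ of morphisms $x_{i}\colon X_{i}\to D$ is the direct image of $X_{1}\tensor\dots\tensor X_{n}$ along $(x_{1},\dots,x_{n})$. When the $x_{i}$ represent subobjects of $D$ we write $[X_{1},\dots,X_{n}]$.
\end{definition}

This is the usual definition. Indeed, $\eps_{i}$ has the same kernel as the retraction onto $\coprod_{j\neq i}X_{j}$, so the co-smash product is the kernel of $\coprod_{j}X_{j}\to\prod_{i}\coprod_{j\neq i}X_{j}$. Clearly $h[x_{1},\dots,x_{n}]=[hx_{1},\dots,hx_{n}]$ for every $h\colon D\to D'$. If some $x_{i}$ is zero then so is the commutator, since $(x_{1},\dots,x_{n})$ factors through $\eps_{i}$.

In the next lemma we view $K\tensor L$ as a subobject of $K+L+B$, through the inclusion $j\colon K+L\to K+L+B$.

\begin{lemma}\label{Lemma-Two-Deletions}
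In $K+L+B$ we have $\Ker(\eps_{K})\meet\Ker(\eps_{L})=(K\tensor L)\join(K\tensor L\tensor B)$.
\end{lemma}
\begin{proof}
The left-hand side $N$ is stable under $\eps_{B}$, and $N\meet\Ker(\eps_{B})=K\tensor L\tensor B$. By Lemma~\ref{Lemma-Idempotents}(i) it remains to identify $\eps_{B}(N)$. Write $\eps_{B}=j\rho$, where $\rho$ is the canonical retraction of $j$. Both $j$ and $\rho$ commute with the deletions of $K$ and of~$L$, so they restrict to morphisms between $K\tensor L$ and $N$. Since $\rho j=1$, this gives $\rho(N)=K\tensor L$.
\end{proof}

The rest of this section is not needed for Theorem~\ref{Theorem-Criterion}. Its aim is the known compatibility of commutators with images~\cite{Actions, MM}, which also follows from Lemma~\ref{Lemma-Idempotents}.

\begin{lemma}\label{Lemma-Regular-Epi}
Let $(\eps_{i})$ and $(\eps'_{i})$, $1\leq i\leq n$, be families of pairwise commuting idempotents on $T$ and $T'$, respectively. If $\varphi\colon T\to T'$ is a regular epimorphism with $\varphi\eps_{i}=\eps'_{i}\varphi$ for all $i$, then $\varphi(\bigwedge_{i}\Ker(\eps_{i}))=\bigwedge_{i}\Ker(\eps'_{i})$.
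\end{lemma}
\begin{proof}
Put $M=\varphi^{-1}(\bigwedge_{i}\Ker(\eps'_{i}))=\bigwedge_{i}\Ker(\varphi\eps_{i})$. This contains $\bigwedge_{i}\Ker(\eps_{i})$, and it is stable under each $\eps_{j}$ because $\varphi\eps_{i}\eps_{j}=\eps'_{i}\varphi\eps_{j}$ vanishes on it. Lemma~\ref{Lemma-Idempotents}(ii) with $t=\varphi$ gives $\varphi(\bigwedge_{i}\Ker(\eps_{i}))=\varphi(M)=\bigwedge_{i}\Ker(\eps'_{i})$.
\end{proof}

\begin{proposition}\label{Proposition-Images}
We have $[x_{1},\dots,x_{n}]=[\Im(x_{1}),\dots,\Im(x_{n})]$. Consequently $h[X_{1},\dots,X_{n}]=[h(X_{1}),\dots,h(X_{n})]$ for all $X_{i}\leq D$ and all $h\colon D\to D'$.
\end{proposition}
\begin{proof}
The sum of the regular epimorphisms $X_{i}\to\Im(x_{i})$ is a regular epimorphism which commutes with the deletions. Apply Lemma~\ref{Lemma-Regular-Epi} to it.
\end{proof}

\subsection{The Huq commutator}
Morphisms $k\colon K\to X$ and $l\colon L\to X$ \defn{Huq-commute} when $(k,l)$ factors through the canonical morphism $K+L\to K\times L$. The latter is a regular epimorphism by (H1), and its kernel is $K\tensor L$. So by (H2), $k$ and $l$ Huq-commute if and only if $[k,l]=0$. For subobjects $K$, $L\leq X$, the \defn{Huq commutator} $[K,L]^{\Huq}$ is the least normal subobject of $X$ modulo which their inclusions Huq-commute. It is therefore the normal closure of $[K,L]$, that is, the kernel of the cokernel of $[K,L]\to X$.

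\section{The \emph{Smith is Huq} condition}\label{Section-SH}
We now prove the main results. As in~\cite{HVdL}, the criterion for Smith commutation is a special case of a lemma on admissibility.

\subsection{Commuting equivalence relations}
Let $(R,r_{1},r_{2})$ and $(S,s_{1},s_{2})$ be equivalence relations on $X$, with diagonals $\Delta_{R}$ and $\Delta_{S}$. Let $R\times_{X}S$ be the pullback of $r_{1}$ and $s_{2}$, with projections $\pi_{R}$ and $\pi_{S}$. The two relations \defn{Smith-commute}~\cite{Smith, Pedicchio, BG} when they admit a \defn{connector}: a morphism $\theta\colon R\times_{X}S\to X$ such that
\[
\theta\langle1_{R},\Delta_{S}r_{1}\rangle=r_{2}\qquad\text{and}\qquad\theta\langle\Delta_{R}s_{2},1_{S}\rangle=s_{1}.
\]
The \defn{normalisation} of $R$ is the subobject of $X$ represented by the monomorphism $r_{2}\,\ker(r_{1})$ or equally, by symmetry, by $r_{1}\,\ker(r_{2})$. Subobjects of this form are called \defn{ideals}. The normalisation of the kernel pair of a morphism is its kernel.

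\begin{theorem}[{\cite[Theorem~4.4]{HVdL}}]\label{Theorem-Criterion}
In a finitely cocomplete homological category, let $R$ and $S$ be equivalence relations on $X$, effective or not, with normalisations $K$ and $L$. Then $R$ and $S$ Smith-commute if and only if $[K,L]=0=[K,L,X]$.
\end{theorem}

Consider a diagram
\begin{equation}\label{Diagram-Admissibility}
\vcenter{\xymatrix@!0@=4em{A \ar@<.5ex>[r]^-{f} \ar[rd]_-{\alpha} & B \ar@<.5ex>[l]^-{r} \ar@<-.5ex>[r]_-{s} \ar[d]^-{\beta} & C \ar@<-.5ex>[l]_-{g} \ar[ld]^-{\gamma}\\
& D}}
\end{equation}
in which $fr=1_{B}=gs$ and $\alpha r=\beta=\gamma s$. The projections $\pi_{A}$ and $\pi_{C}$ of the pullback $A\times_{B}C$ have sections $e_{1}=\langle1_{A},sf\rangle$ and $e_{2}=\langle rg,1_{C}\rangle$, and $e_{1}r=e_{2}s$. Following Martins-Ferreira~\cite{MF}, we call $(\alpha,\beta,\gamma)$ \defn{admissible} when some $\vartheta\colon A\times_{B}C\to D$ satisfies $\vartheta e_{1}=\alpha$ and $\vartheta e_{2}=\gamma$.

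Put $K=\Ker(f)$, $L=\Ker(g)$, $k=\alpha\,\ker(f)$ and $l=\gamma\,\ker(g)$, and define
\begin{align*}
p&=(e_{1}\,\ker(f),\ e_{2}\,\ker(g),\ e_{1}r)\colon K+L+B\to A\times_{B}C,\\
t&=(k,l,\beta)\colon K+L+B\to D.
\end{align*}

\begin{lemma}\label{Lemma-Admissibility}
In any diagram~\eqref{Diagram-Admissibility} we have
\begin{equation}\label{Equation-Key}
t(\Ker(p))=[k,l]\join[k,l,\beta],
\end{equation}
and $(\alpha,\beta,\gamma)$ is admissible if and only if this subobject is zero.
\end{lemma}
\begin{proof}
The components of $p$ are $p_{A}=(\ker(f),0,r)$ and $p_{C}=(0,\ker(g),s)$. On each of the three summands one reads off that
\begin{align*}
p\eps_{L}&=e_{1}p_{A}, & t\eps_{L}&=\alpha p_{A}, & p_{A}\eps_{L}&=p_{A},\\
p\eps_{K}&=e_{2}p_{C}, & t\eps_{K}&=\gamma p_{C}, & p_{C}\eps_{K}&=p_{C}.
\end{align*}
Let $M=\Ker(p)=\Ker(p_{A})\meet\Ker(p_{C})$ and $N=\Ker(\eps_{K})\meet\Ker(\eps_{L})$. The first column shows that $M$ is stable under $\eps_{K}$ and $\eps_{L}$. The second shows that $t\eps_{K}$ and $t\eps_{L}$ vanish on $M$, and the third that $N\leq M$. So Lemmas~\ref{Lemma-Idempotents}(ii) and~\ref{Lemma-Two-Deletions} give
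\[
t(M)=t(M\meet N)=t(N)=[k,l]\join[k,l,\beta].
\]

For the second claim, note that $A=K\join r(B)$ and $C=L\join s(B)$ by (H1). Hence the pair of equations $\vartheta e_{1}=\alpha$, $\vartheta e_{2}=\gamma$ is equivalent to $\vartheta p=t$. Moreover, $e_{1}\,\ker(f)=\langle\ker(f),0\rangle$ is the kernel of $\pi_{C}$, so (H1) also gives
\[
A\times_{B}C=e_{1}(K)\join e_{2}(C)=e_{1}(K)\join e_{2}(L)\join e_{2}s(B)=\Im(p).
\]
Thus $p$ is a regular epimorphism, and by (H2) a morphism $\vartheta$ with $\vartheta p=t$ exists if and only if $t(\Ker(p))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem-Criterion}]
Take $(f,r,g,s)=(r_{1},\Delta_{R},s_{2},\Delta_{S})$ and $(\alpha,\beta,\gamma)=(r_{2},1_{X},s_{1})$ in Lemma~\ref{Lemma-Admissibility}. Then $k$ and $l$ represent the two normalisations, and the morphism $\vartheta$ is a connector.
\end{proof}

\begin{remark}
By Proposition~\ref{Proposition-Images}, the condition in Lemma~\ref{Lemma-Admissibility} may be written $[\Im(k),\Im(l)]=0=[\Im(k),\Im(l),\Im(\beta)]$. This is its form in~\cite[Lemma~4.5]{HVdL}.
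\end{remark}

The category $\A$ satisfies the \defn{Smith is Huq} condition \defn{(SH)} when any two effective equivalence relations with Huq-commuting normalisations Smith-commute.

\begin{theorem}[{\cite[Theorem~4.6]{HVdL}}]\label{Theorem-SH}
For a finitely cocomplete homological category, the following are equivalent:
\begin{enumerate}
\item {\upshape(SH)} holds;
\item any two equivalence relations with Huq-commuting normalisations Smith-commute;
\item $[K,L,X]\leq[K,L]^{\Huq}$ for every object $X$ and all ideals $K$, $L$ of $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{Theorem-Criterion} shows that (iii) implies (ii), and (i) is a special case of (ii).

Assume (i). Let $K$ and $L$ be the normalisations of $R$ and $S$ on $X$, and let $q\colon X\to Q$ be the cokernel of $[K,L]\to X$. We must show that $q[K,L,X]=0$. We do this by covering $q(K)$ and $q(L)$ with a pair of commuting kernels. Consider the morphisms
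\[
u=r_{2}\pi_{R},\qquad w=r_{1}\pi_{R}=s_{2}\pi_{S},\qquad v=s_{1}\pi_{S}
\]
from $R\times_{X}S$ to $X$. As $\pi_{R}$ and $\pi_{S}$ are split epimorphisms, so is $w$, and
\[
w(\Ker(u))=r_{1}(\Ker(r_{2}))=K,\qquad w(\Ker(v))=s_{2}(\Ker(s_{1}))=L.
\]
Factor $\langle u,qw,v\rangle$ as a regular epimorphism $\varphi\colon R\times_{X}S\to Y$ followed by a monomorphism $\langle u',w',v'\rangle\colon Y\to X\times Q\times X$. The kernels $K'=\Ker(u')$ and $L'=\Ker(v')$ have inverse images $\Ker(u)$ and $\Ker(v)$ along $\varphi$. Therefore
\[
w'(K')=q(K),\qquad w'(L')=q(L),\qquad w'(Y)=q(X).
\]
By Proposition~\ref{Proposition-Images}, both $u'$ and $v'$ vanish on $[K',L']$, and $w'[K',L']=q[K,L]=0$. Hence $[K',L']=0$. By (SH) the kernel pairs of $u'$ and $v'$ Smith-commute, so $[K',L',Y]=0$ by Theorem~\ref{Theorem-Criterion}. Using Proposition~\ref{Proposition-Images} once more, we conclude that $q[K,L,X]=w'[K',L',Y]=0$.
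\end{proof}

The equivalence of (i) and (ii) goes back to~\cite[Remark~2.4]{MFVdL}. Passing to commuting kernels in an object of triples, as we just did, is a known technique; compare~\cite{MFVdL, GJG}.

\subsection{Decomposition of the Smith commutator}
The \defn{Smith commutator} $[R,S]^{\Smith}$ is the kernel pair of the universal morphism $h\colon X\to D$ for which $(hr_{2},h,hs_{1})$ is admissible with respect to $(r_{1},\Delta_{R},s_{2},\Delta_{S})$. This restates its usual construction as a colimit~\cite{BB, HVdL}. Since \eqref{Equation-Key} is an equality of subobjects, it gives the following formula together with the normality of the join.

\begin{theorem}[{cf.\ \cite[Theorem~4.16]{HVdL}}]\label{Theorem-Smith-Commutator}
Let $R$ and $S$ be equivalence relations on $X$ with normalisations $K$ and $L$. The normalisation of $[R,S]^{\Smith}$ is the normal closure of $[K,L]\join[K,L,X]$. When $\A$ is semi-abelian, this join is already normal in~$X$.
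\end{theorem}
\begin{proof}
By Lemma~\ref{Lemma-Admissibility}, the triple $(hr_{2},h,hs_{1})$ is admissible if and only if $h$ vanishes on $[K,L]\join[K,L,X]$. So the universal $h$ is the cokernel of this join. By~\eqref{Equation-Key} the join is the direct image of a kernel along the split epimorphism $K+L+X\to X$. In a semi-abelian category, direct images of kernels along regular epimorphisms are kernels~\cite{JMT}.
\end{proof}

\section{Internal crossed modules}\label{Section-XMod}
We end by showing that the description of crossed modules in~\cite{HVdL} follows from the same lemmas.

\subsection{Internal categories}\label{Subsection-Categories}
Consider a reflexive graph $d$, $c\colon R\to G$ with common section $e\colon G\to R$. Homological categories are Mal'tsev categories~\cite{BB}, and in a Mal'tsev category a reflexive graph is an internal category as soon as it has a multiplication $R\times_{G}R\to R$ satisfying the two unit laws~\cite{CPP}. These laws say that $(1_{R},e,1_{R})$ is admissible with respect to $(d,e,c,e)$. By Lemma~\ref{Lemma-Admissibility}, the graph is thus an internal category if and only if
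\begin{equation}\label{Equation-Category}
[\ker(d),\ker(c)]=0=[\ker(d),\ker(c),e].
\end{equation}

\subsection{Precrossed modules and crossed modules}
Write $a\colon A\to R$ for the kernel of $d$ and put $\del=ca$. Since $d(a,e)=(0,1_{G})$ vanishes on $A\tensor G$, the morphism $(a,e)\colon A+G\to R$ restricts to a morphism $\mu\colon A\tensor G\to A$. The quadruple $(G,A,\mu,\del)$ is the \defn{precrossed module} of the graph. It is a \defn{crossed module} when the graph is an internal category~\cite{Janelidze, HVdL}.

Let $c^{A,A}\colon A\tensor A\to A$ be the restriction of the codiagonal $\nabla_{A}$. The morphisms $\nabla_{A}+1_{G}$ and $1_{A}+\nabla_{G}$ send $A\tensor A\tensor G$ and $A\tensor G\tensor G$, respectively, into $A\tensor G$. Composing with $\mu$ gives $\mu_{2,1}\colon A\tensor A\tensor G\to A$ and $\mu_{1,2}\colon A\tensor G\tensor G\to A$.

\begin{theorem}[{\cite[Theorem~5.6]{HVdL}}]\label{Theorem-XMod}
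A precrossed module $(G,A,\mu,\del)$ in a finitely cocomplete homological category is a crossed module if and only if
\begin{equation}\label{Equation-XMod}
c^{A,A}=\mu(1_{A}\tensor\del)\qquad\text{and}\qquad\mu_{2,1}=\mu_{1,2}(1_{A}\tensor\del\tensor1_{G}).
\end{equation}
\end{theorem}
\begin{proof}
Let $z\colon Z\to R$ be such that $(z,e)\colon Z+G\to R$ is a regular epimorphism. By (H1), both $z=a$ and $z=\ker(c)$ qualify. Let $E(z)$ be the statement that
\[
t=(a,z,e)\qquad\text{and}\qquad t'=(a,ecz,e),
\]
as morphisms $A+Z+G\to R$, agree on $A\tensor Z$ and on $A\tensor Z\tensor G$. Composing~\eqref{Equation-XMod} with the monomorphism $a$ gives $E(a)$. For $z=\ker(c)$ the morphism $t'=(a,0,e)$ vanishes on both subobjects, so $E(\ker(c))$ is~\eqref{Equation-Category}. It therefore suffices to show that $E(z)$ does not depend on $z$.

By Lemma~\ref{Lemma-Two-Deletions}, $E(z)$ says that $t$ and $t'$ agree on $\Ker(\eps_{A})\meet\Ker(\eps_{Z})$. Since $t\eps_{Z}=t'\eps_{Z}$, Lemma~\ref{Lemma-Idempotents}(i) shows that this happens if and only if they agree on $\Ker(\eps_{A})$. Now $t=(a,1_{R})\varphi$ and $t'=(a,ec)\varphi$, where
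\[
\varphi=1_{A}+(z,e)\colon A+Z+G\to A+R
\]
is a regular epimorphism which commutes with the deletion of $A$. By Lemma~\ref{Lemma-Regular-Epi}, $E(z)$ holds if and only if $(a,1_{R})$ and $(a,ec)$ agree on the kernel of the deletion of $A$ in $A+R$. This condition does not involve $z$.
\end{proof}

\end{document}
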